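\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hs}{\mathbin{\sharp}}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\we}{\wedge}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\io{\iota}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\om{\omega}
\def\La{\Lambda}
\def\Om{\Omega}
\def\na{\nabla}

\begin{document}

\title[Conformal Killing forms: the sharp gap]{The conformal Killing
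equation on forms -- the sharp gap in every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal Killing $k$-forms on an $n$-manifold correspond to the
parallel sections of a conformally invariant connection of rank
$\binom{n+2}{k+1}$. We determine how many independent parallel
sections there can be if the manifold is not conformally flat, for
all $2\le k\le n-2$ and all signatures. With a few exceptions in
dimensions $4$ and $6$, which are also determined, the maximum is
$\binom{n-1}{k+1}+\binom{n-1}{k-2}$ in Riemannian and Lorentzian
signature, and is larger by $5\binom{n-4}{k-2}$ in the other
signatures. As an application we find the largest number of
independent Killing--Yano $k$-forms on a manifold of non-constant
curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of signature
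$(p,q)$ and dimension $n=p+q\ge4$. Changing the sign of $g$ if
necessary, we take $p\le q$, so that $p=0$ is the Riemannian and
$p=1$ the Lorentzian case. A $k$-form $\si$ is a {\em conformal
Killing form} if there are a $(k+1)$-form $\mu$ and a $(k-1)$-form
$\nu$ with
\begin{equation}\label{cke}
\na_a\si=\io_a\mu+a\we\nu
\end{equation}
for all tangent vectors $a$. It is a {\em Killing} (or Killing--Yano)
form if $\nu=0$. The main theorem of Gover and \v Silhan \cite{GS}
identifies the solutions of \eqref{cke} with the parallel sections of
a conformally invariant connection ${}^k\na$ on the bundle
$\La^{k+1}\cT$ of tractor forms. This bundle has rank
$\binom{n+2}{k+1}$, and the resulting bound on the number of
solutions is attained by flat space.

This paper has three aims: 1.\ to replace that bound by one which is
computed from the Weyl tensor at a single point; 2.\ to deduce the
exact maximal number of parallel sections of ${}^k\na$ on manifolds
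that are not conformally flat; and 3.\ to solve the same problem for
Killing forms on manifolds of non-constant curvature. We assume
throughout that $2\le k\le n-2$, and we put
$$
N=\binom{n-1}{k+1}+\binom{n-1}{k-2},\qquad B=\binom{n-4}{k-2}.
$$
The maximum in 2.\ is given by Theorem \ref{main} as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
 & p=0 & p=1 & p\ge2\\ \hline
n=4,\ k=2 & 9 & 2 & 9\\
n=6,\ k\in\{2,4\} & 16 & 11 & 16\\
\mbox{all other }(n,k) & N & N & N+5B
\end{array}
\end{equation}
For example, a Riemannian $8$-manifold has at most $252$ independent
conformal Killing $4$-forms, and $43$ already force it to be
conformally flat. No compactness, completeness or analyticity is
assumed. The answer to 3.\ is Theorem \ref{killing}.

The equation goes back to Tachibana \cite{Tach} and Kashiwada
\cite{Kash}. Semmelmann \cite{Sem} proved the bound
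$\binom{n+2}{k+1}$ and recorded that equality implies conformal
flatness. The invariant prolongation of \cite{GS} was extended to all
first BGG operators by Hammerl, Somberg, Sou\v cek and \v Silhan
\cite{HSSS}. Integrability conditions are studied in \cite{Bat}, and
are used in \cite{HY} to bound the number of solutions for individual
metrics. There are also classifications on special compact manifolds
\cite{MSK,MSP,MSS}. The corresponding gap problem for $k=1$, and so
by duality for $k=n-1$, concerns conformal vector fields and is
solved in \cite{KT,DoT}. Gregorovi\v c and \v Silhan \cite{GrS} solved
it for almost Einstein scales and normal conformal Killing fields. We
know of no earlier determination of the maximum for $2\le k\le n-2$
and $n\ge5$. In dimension $4$ the curvature conditions that we need
were found by Dunajski and Tod \cite{DuT}, and we add only the count.

From Kruglikov and The \cite{KT} we borrow the strategy of filtering
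the solutions at a generic point and then degenerating the curvature
to a highest weight vector. This gives the sharp bound for $p\ge2$
and $n\ge5$, but in general not for $p\le1$. For vector fields those
signatures are treated in \cite{DoT} by means of subalgebras of
$\mathfrak{so}(p,q)$. For forms we use instead the divisor which the
Weyl tensor cuts out on the variety of complex null planes. This
reduces the problem to three model tensors, see Lemma \ref{tri}.

\section{Curvature, prolongation and the conformal Killing equation}

\subsection{Forms and curvature tensors}
Let $V$ be a complexified tangent space, identified with $V^*$ by the
complex bilinear metric $\ip{\cdot}{\cdot}$. A {\em null plane} is a
totally null subspace of dimension $2$. We identify $\La^2V$ with
$\mathfrak{so}(V)$ and write $\sharp$ for its action on tensors, so
that on forms
$$
(a\we b)\hs\si=a\we\io_b\si-b\we\io_a\si .
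$$
An algebraic curvature tensor $R$ is viewed as an element of
$S^2\La^2V$, or as a symmetric endomorphism of $\La^2V$, with
$R(a,b,c,d)=\ip{R(a\we b)}{c\we d}$. The curvature of $\na$ acts as
$R(a\we b)\sharp$. We write $\om_1\om_2$ and $\om^2$ for symmetric
products of $2$-forms; powers of the K\"ahler form $\Om$ below are
exterior powers. We have $R=C+R_P$, where $C$ is the Weyl tensor, $P$
is the Schouten tensor and $R_P(a\we b)=Pa\we b+a\we Pb$.

For $u,v$ spanning a null plane put $F_R(u\we v)=R(u,v,u,v)$. Then
$F_{R_P}=0$, and the map $C\mapsto F_C$ is injective because it is
non-zero and the Weyl tensors form an irreducible $O(V)$-module.

Binomial coefficients are zero outside their usual range. Besides $N$
and $B$ we use
$$
N_0=\binom{n-2}{k}+\binom{n-2}{k-2}.
$$
All three numbers are unchanged by $k\mapsto n-k$. Recall also that
the Hodge operator $\star$ preserves the equation \eqref{cke}.

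\subsection{The prolonged system}
By \cite[Proposition 3.2]{GS}, with $\nu$ rescaled by $1/k$, each
solution of \eqref{cke} determines a $k$-form $\rho$ such that
\begin{equation}\label{sys}
\na_a\mu=a\we\rho+[\si],\qquad \na_a\nu=-\io_a\rho+[\si],\qquad
\na_a\rho=[\si,\mu,\nu].
\end{equation}
Here a bracket stands for curvature terms which are algebraic and
linear in the variables listed. For $k=2$ the middle equation is
\begin{equation}\label{sys2}
\na_a\nu=-\io_a\rho-\io_{Pa}\si .
\end{equation}
Thus a solution is determined by the value of $(\si,\mu,\nu,\rho)$ at
one point. In particular, restriction of solutions to an open set is
injective. Up to constants, these four forms are the components of
the corresponding ${}^k\na$-parallel tractor. We shall also use that
the sections of $\La^{k+1}\cT$ which are parallel for the {\em
normal} tractor connection inject into the solutions of \eqref{cke}
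\cite[Theorem 3.9]{GS}.

For a subspace $K\subset\La^kV$ define
\begin{align*}
K^{(1)}&=\{(\mu,\nu)\mid \io_a\mu+a\we\nu\in K
  \mbox{ for all }a\in V\},\\
K^{(2)}&=\{\rho\mid (a\we\rho,-\io_a\rho)\in K^{(1)}
  \mbox{ for all }a\in V\},
\end{align*}
and put $d(K)=\dim K+\dim K^{(1)}+\dim K^{(2)}$. The pair $(\mu,\nu)$
is determined by the map $a\mapsto\io_a\mu+a\we\nu$, so
$K^{(1)}\subset V\otimes K$. Similarly
$K^{(2)}\subset V\otimes K^{(1)}$. By \eqref{sys}, $d(K)$ is the
dimension of the space of conformal Killing forms on flat space which
take all their values in $K$.

\subsection{A pointwise bound}
Let $K(R)$ be the space of all $\si\in\La^kV$ such that
\begin{equation}\label{K}
\ip{R(u\we v)\hs\si}{u\we v\we w_3\we\cdots\we w_k}=0
\end{equation}
whenever $u,v$ span a null plane and the $w_i$ are orthogonal to it.
The $2$-forms $Pu\we v$ and $u\we Pv$ act on
$u\we v\we w_3\we\cdots\we w_k$ by the scalars $-P(u,v)$ and
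$P(u,v)$. Hence $K(R)=K(C)$. For $k=2$ and $R=C$ the left-hand side
of \eqref{K} is $-\frac12F_{\si\hs C}(u\we v)$, and so
\begin{equation}\label{ann}
K(C)=\{\si\in\mathfrak{so}(V)\mid\si\hs C=0\}\qquad\mbox{if }k=2 .
\end{equation}
Condition \eqref{K} is a form of the integrability condition in
\cite{Kash} and \cite[Lemma 3.3]{GS}.

Let $\cS$ be a vector space of complex-valued solutions of
\eqref{cke}. For $o\in M$ let $\cS^1_o$ be the subspace on which
$\si(o)=0$, and $\cS^2_o$ the subspace on which also $\mu(o)=0$ and
$\nu(o)=0$. Call $o$ {\em regular} if the dimensions of these two
subspaces are constant near $o$. The regular points form an open
dense set, which is conformally invariant. Put
\begin{gather*}
S_0=\{\si(o)\mid\si\in\cS\},\qquad
S_1=\{(\mu,\nu)(o)\mid\si\in\cS^1_o\},\\
S_2=\{\rho(o)\mid\si\in\cS^2_o\}.
\end{gather*}
Then $\dim\cS=\dim S_0+\dim S_1+\dim S_2$.

\begin{prop}\label{point}
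At a regular point $o$ we have $S_0\subset K(C_o)$,
$S_1\subset S_0^{(1)}$ and $S_2\subset S_0^{(2)}$. In particular
$\dim\cS\le d(K(C_o))$.
\end{prop}

\begin{proof}
Differentiating \eqref{cke} gives
\begin{equation}\label{ricci}
R(u\we v)\hs\si=\io_v\na_u\mu-\io_u\na_v\mu+v\we\na_u\nu-u\we\na_v\nu .
\end{equation}
Each term on the right is orthogonal to the $k$-vector in \eqref{K}.
This proves the first inclusion.

Let $\si_i$ be a basis of $\cS$. By regularity, any $\si\in\cS_o^j$
can be written as $\sum f_i(o)\si_i$, with smooth functions $f_i$
such that $\sum f_i(y)\si_i\in\cS^j_y$ for all $y$ near $o$. For
$a\in V$ put $\si'=-\sum df_i(a)\si_i\in\cS$. Differentiating the
identity $\sum f_i\si_i=0$ at $o$ gives
$\io_a\mu+a\we\nu=\si'(o)\in S_0$. If $j=2$ then $\si'(o)=0$, and we
may also differentiate $\sum f_i\mu_i=0$ and $\sum f_i\nu_i=0$. By
\eqref{sys} this gives
$(a\we\rho,-\io_a\rho)=(\mu',\nu')(o)\in S_1$.
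\end{proof}

\section{Degenerations of the Weyl tensor}\label{alg}

In this section $n\ge5$. We write $C\dg R$ if the Weyl part of $R$
lies in the closure of the orbit of $C$ under $\bC^*\times SO(V)$.
The spaces $K(C)$, $K(C)^{(1)}$ and $K(C)^{(2)}$ are kernels of
linear maps which depend linearly on $C$. Therefore their dimensions
cannot decrease under such a degeneration.

One model tensor needs some notation. For $n=2m$ take a real
orthonormal basis $x_j$, $y_j=Jx_j$, and put $\theta_j=x_j\we y_j$
and $\Om=\sum\theta_j$. Thus $\io_a\Om=Ja$. The curvature tensor of
$\CP^m$ is
\begin{equation}\label{RJ}
R_J(a\we b)=a\we b+Ja\we Jb+2\ip{Ja}{b}\,\Om ,
\end{equation}
and $F_{R_J}=3\ip{\Om}{\cdot}^2$.

\begin{lem}\label{tri}
Let $C\ne0$ be a Weyl tensor. Then $C\dg(e\we f)^2$, where $e,f$ span
a null plane. If $C$ is real and $p\le1$, then moreover one of the
following holds.

{\rm (a)} $C\dg(e\we x)^2$, where $e\neq 0$ is null and $x\perp e$ is
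non-null.

{\rm (b)} $C\dg(e\we f)(e\we y)$, where $e,f$ span a null plane and
$y$ is orthogonal to this plane but not in it. Here $y$ is non-null
if $n=5$ and null if $n\ge6$.

{\rm (c)} $p=0$, $n$ is even, and $C$ is a multiple of the Weyl part
of some $R_J$.
\end{lem}

\begin{proof}
Given a null plane with basis $u,v$, choose a null plane with dual
basis $e,f$. Let $\ph_t\in SO(V)$ multiply $e,f,u,v$ by
$t^2,t,t^{-2},t^{-1}$ and fix their orthogonal complement $E_1$. The
highest weight of $\ph_t$ on $S^2\La^2V$ is $6$, and that component
of $C$ is $C(u,v,u,v)(e\we f)^2$. Since $F_C\ne0$, the first claim
follows by letting $t\to\infty$ in $t^{-6}\ph_tC$. The component of
weight $5$ is $(e\we f)(e\we y)$, where $y\in E_1$ is a non-zero
constant times $C(u,v,u,\cdot)|_{E_1}$.

Let $\cN$ be the variety of null planes, that is, the adjoint variety
of $\mathfrak{so}(V)$. We use the following standard facts. It is
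smooth and irreducible, and the subspaces
$\Hom(\Pi,\Pi^\perp/\Pi)\subset T_\Pi\cN$ form a contact
distribution. The sections of the Pl\"ucker line bundle $\mathcal L$
are the $\ip{\om}{\cdot}$ with $\om\in\La^2V$, by the Borel--Weil
theorem. For $n\ge7$ the Picard group is $\mathbb Z\mathcal L$. For
$n=6$, $\cN$ is the point--plane flag variety of $\CP^3$, the Picard
group is $\mathbb Z^2$, $\mathcal L$ has bidegree $(1,1)$, and
effective divisors have non-negative bidegrees. For $n=5$,
$\cN=\CP^3$ and $\mathcal L=\mathcal O(2)$. We regard $F_C$ as a
section of $\mathcal L^2$.

Suppose that the divisor of $F_C$ has a component of multiplicity
one. A hypersurface cannot be tangent to a contact distribution on an
open subset. So at some zero of $F_C$ the differential $dF_C$ does
not vanish on the contact hyperplane. For a suitable basis $u,v$ of
this null plane we get $C(u,v,u,v)=0$ and
$C(u,v,u,\cdot)|_{E_1}\ne0$. Then $t^{-5}\ph_tC$ tends to
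$(e\we f)(e\we y)$ with $y\ne0$. If $n\ge6$, a further degeneration
within $SO(E_1)$ makes $y$ null. This is (b).

Otherwise all multiplicities are at least $2$. By the description of
the Picard groups they are then all equal to $2$, except that for
$n=5$ a plane may occur with multiplicity $4$. Hence
$F_C=\ip{\om}{\cdot}^2$ for some $\om\in\La^2V$.

Suppose that $x=\io_u\om$ is non-null for some null $u$. Choose a
null $e\perp x$ with $\ip eu=1$. Let $\psi_t$ multiply $e,u$ by
$t,t^{-1}$ and fix their orthogonal complement. Then
$t^{-1}\psi_t\om\to e\we x$, and (a) follows since $F_C$ determines
$C$.

In the remaining case $\io_u\om$ is null for every null $u$. As $C$
is real and $\cN$ is irreducible, $\bar\om=\pm\om$. Changing the sign
of $C$ if necessary, we may take $\om$ real. If $p=1$, then
orthogonal real null vectors are proportional, so every real null
vector is an eigenvector of $\om$. This forces $\om=0$, which is
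excluded. So $p=0$. The quadratic form $\ip{\io_u\om}{\io_u\om}$
vanishes on the complex null cone, and so is a positive multiple of
the metric. Thus $\om$ is a multiple of some $\Om$, and (c) holds.
\end{proof}

To treat the models (a) and (b), fix null vectors $e,e'$ with
$\ip e{e'}=1$ and let $E$ be their orthogonal complement. Every form
can be written uniquely as
\begin{equation}\label{split}
\si=\al+e\we\be+e'\we\ga+e\we e'\we\de,\qquad
\al,\be,\ga,\de\in\La E .
\end{equation}
Then $\io_e\si=\ga-e\we\de$, and for $x\in E$ we have
\begin{equation}\label{act}
(e\we x)\hs\si=e\we(\io_x\al-x\we\de)-x\we\ga-e\we e'\we\io_x\ga .
\end{equation}
For a subspace $\Pi\subset E$ of dimension $r\ge1$ put
$$
K_\Pi=\{\si\in\La^kV\mid(e\we x)\hs\si=0\mbox{ for all }x\in\Pi\}.
$$

\begin{lem}\label{count}
Define $(c,h)$ to be $(0,0)$ if $\Pi$ is not totally null, $(B,B)$ if
$\Pi$ is a null line, and $\bigl(\binom{n-6}{k-3},B\bigr)$ if $\Pi$
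is a null plane. Put $l=n-2-r$ and
$b=\binom lk+\binom l{k-2-r}+h$. In these three cases
\begin{gather*}
\dim K_\Pi\le\binom{n-2}{k-1}+b+c,\qquad \dim K_\Pi^{(2)}\le c,\\
\dim K_\Pi^{(1)}\le\binom l{k+1}+\binom l{k-3-r}+b+c .
\end{gather*}
Moreover every $(\mu,\nu)\in K_\Pi^{(1)}$ satisfies
\begin{equation}\label{w}
\io_w\mu+w\we\nu=0\qquad\mbox{for all }w\in\bC e+\Pi .
\end{equation}
\end{lem}

\begin{proof}
Equations involving $x$ are understood to hold for all $x\in\Pi$. In
$\La^jE$, the equation $\io_x\al=0$ has $\binom lj$ independent
solutions, and $x\we\de=0$ has $\binom l{j-r}$. We claim:

(i) The equations $\io_x\ga=0=x\we\ga$ have $c$ independent solutions
in $\La^{k-1}E$.

(ii) The equation $\io_x(x\we\de)=0$ has $h$ independent solutions in
$\La^{k-2}E$, modulo the solutions of $x\we\de=0$.

If $\Pi$ is not totally null, it is spanned by non-null vectors, and
both claims follow from
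$\io_x(x\we\cdot)+x\we\io_x=\ip xx$. Otherwise write
$E=\Pi\oplus\Pi'\oplus E_1$, with $\Pi'$ totally null and dual to
$\Pi$, and $E_1$ orthogonal to both. The solutions in (i) form
$\La^r\Pi\otimes\La^{k-1-r}E_1$, which has dimension $c$. The
equation in (ii) reads $x\we\io_x\de=0$. It can be solved separately
on each $\La^i\Pi\otimes\La^j\Pi'$, with $\La E_1$ as a passive
factor. The terms with $i=r$ are the solutions of $x\we\de=0$. For
$r=1$ the only other solutions are the scalars. For $r=2$ they are
the scalars, the elements of $\Pi$, and the multiples of the identity
in $\Pi\otimes\Pi'$. In both cases the generating function is
$(1+t)^{n-4}$ once $\La E_1$ is included. This proves (ii).

By (ii), the pairs $(\al,\de)\in\La^kE\times\La^{k-2}E$ with
$\io_x\al=x\we\de$ form a space of dimension at most $b$. The bound
for $K_\Pi$ now follows from \eqref{act} and (i).

Let $(\mu,\nu)\in K_\Pi^{(1)}$ and $\om=e\we x\neq 0$. For all $a$,
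with $w=\om\hs a$,
$$
\io_a(\om\hs\mu)+a\we(\om\hs\nu)+\io_w\mu+w\we\nu=0 .
$$
If $a\perp e,x$ then $w=0$. If $a$ is also non-null, the two
remaining terms vanish separately. Such vectors span a space of
dimension $n-2$, since $n\ge5$. As $k+1>2$ and $k-1<n-2$, we obtain
$\om\hs\mu=0$ and $\om\hs\nu=0$, and then \eqref{w}.

Write $\mu$ as in \eqref{split}, and $\nu$ likewise with primed
components. For $w=e$, \eqref{w} gives $\ga=\ga'=0$ and $\de=\al'$.
For $w=x$ it gives
$$
\io_x\al=-x\we\al',\qquad\io_x\al'=-x\we\de',\qquad
\io_x\be=-x\we\be' .
$$
By \eqref{act} we also have $\io_x\al=x\we\al'$ and
$\io_x\al'=x\we\de'$. So both sides of the first two equations
vanish. This leaves at most $\binom l{k+1}$, $c$, $\binom l{k-3-r}$
and $b$ dimensions for $\al$, $\al'$, $\de'$ and $(\be,\be')$
respectively.

Finally let $\rho\in K_\Pi^{(2)}$. By \eqref{w},
$\io_w(a\we\rho)=w\we\io_a\rho$ for all $a$. Apply $a\we\cdot$ or
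$\io_a$ and sum over an orthonormal basis. This gives
$(k+1)w\we\rho=0$ and $(n-k+1)\io_w\rho=0$. Hence $\rho=e\we\ga$ with
$\ga$ as in (i).
\end{proof}

For $r=1$, Pascal's rule turns these estimates into
\begin{equation}\label{line}
\dim K_\Pi\le N_0+c+h,\qquad d(K_\Pi)\le N+3c+2h .
\end{equation}
For a null plane $\Pi$, write $D_0$ for the first bound in the Lemma
and $D$ for the sum of all three. With $[t^k]$ denoting the
coefficient of $t^k$, we have
\begin{equation}\label{plane}
\begin{split}
N_0-D_0&=[t^k]\,(t+t^2-t^3+t^4+t^5)(1+t)^{n-6},\\
N-D&=[t^k]\,(1+4t+3t^2-3t^3+3t^4+4t^5+t^6)(1+t)^{n-6}.
\end{split}
\end{equation}

\begin{lem}\label{kernel}
{\rm (i)} $K((e\we x)^2)\subset K_{\bC x}$ for every non-zero
$x\in E$.

{\rm (ii)} If $n\ge7$, $3\le k\le n-3$ and $f,y\in E$ are
independent, then $K((e\we f)(e\we y))\subset K_{\spn(f,y)}$.
\end{lem}

\begin{proof}
We begin with an observation. Let $Q$ be a non-degenerate space and
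$L\subset Q$ a subspace on which the metric has rank at least $3$.
Let $T\in\La^jQ$, with $\operatorname{codim}L<j<\dim L$. Then
\begin{equation}\label{obs}
v\we\io_vT=0\ \mbox{ for generic null }v\in L
\quad\Longrightarrow\quad T=0 .
\end{equation}
Indeed, $\ip vv$ is an irreducible polynomial on $L$, so
$v\we\io_vT=\ip vvT'$ on $L$ for a constant $j$-form $T'$. Then
$v\we T'=0$ for all $v\in L$, and $T'=0$ as $j<\dim L$. Applying
$\io_v$ now gives $\io_vT=0$ for all $v\in L$, and $T=0$ as
$j>\operatorname{codim}L$.

Let $u$ be null with $\ip eu\ne0$, and put $Q=u^\perp/\bC u$. For any
form $\tau$, the form $\io_u\tau$ induces a form $\tau_u$ on $Q$, and
$\tau_u=0$ if and only if $u\we\io_u\tau=0$. The map
$x\mapsto(e\we x)_u$ is injective on $E$.

For (i) let $\si\in K((e\we x)^2)$, $\tau=(e\we x)\hs\si$ and
$\ell=(e\we x)_u$. Condition \eqref{K} says that
$\ell(v)\,v\we\io_v\tau_u=0$ for null $v\in Q$. So $\tau_u=0$, by
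\eqref{obs} with $L=Q$. This holds for generic null $u$, so $\tau=0$
by \eqref{obs} applied in $V$.

For (ii) put $\om_1=e\we f$ and $\om_2=e\we y$. Let
$\si\in K(\om_1\om_2)$, $\tau_i=\om_i\hs\si$ and $\ell_i=(\om_i)_u$.
Now \eqref{K} says that
$$
v\we\io_v\bigl(\ell_1(v)(\tau_2)_u+\ell_2(v)(\tau_1)_u\bigr)=0
$$
for null $v\in Q$. On $L=\ker\ell_1$ the metric has rank at least
$n-4\ge3$, and $\ell_2$ is not identically zero. Also $1<k-1<n-3$. So
$(\tau_1)_u=0$ by \eqref{obs}, and $\tau_1=0$ as before. By symmetry
$\tau_2=0$.
\end{proof}

For $k\le n/2$, part (ii) omits the cases $k=2$ and $(n,k)=(6,3)$.
These are covered next.

\begin{lem}\label{low}
Let $K=K((e\we f)(e\we y))$, with $f,y\in E$ as in Lemma
\ref{tri}{\rm (b)}.

{\rm (i)} If $k=2$, then $\dim K\le N_0$ and $d(K)\le N$.

{\rm (ii)} If $(n,k)=(6,3)$, then every $K(C)$ is the sum of its
intersections $K(C)^\pm$ with the two eigenspaces of $\star$. For one
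of the signs, $d(K^\pm)\le3$.
\end{lem}

\begin{proof}
Put $\om_1=e\we f$, $\om_2=e\we y$ and $\Pi=\spn(f,y)$.

(i) The tensor $\om_1\om_2$ is trace-free, so by \eqref{ann} each
$\si\in K$ annihilates it. By unique factorisation,
$\si\hs\om_1=\chi(\si)\om_1$ and $\si\hs\om_2=-\chi(\si)\om_2$, where
$\chi$ is a linear functional on $K$ with kernel $K_\Pi$. So $\si$
preserves the planes $\spn(e,f)$ and $\spn(e,y)$, with traces
$\pm\chi(\si)$. It therefore preserves $\bC e$.

Let $(\mu,\nu)\in K^{(1)}$ and $\tau_a=\io_a\mu+a\we\nu$. Suppose
that $w\ne0$ and $\tau_a\hs w=\la(a)w$ for all $a$. Pairing with $a$
gives
$$
\ip\nu w\ip aa=\bigl(\la(a)+\ip\nu a\bigr)\ip wa .
$$
In dimension at least $3$ this forces $\la(a)=-\ip\nu a$. We apply
this first to $w=e$. For $a\in E$, the endomorphism which $\tau_a$
induces on $e^\perp/\bC e\cong E$ has the same form, with $\mu$ and
$\nu$ restricted to $E$. So we may also apply it there to $w=f$ and
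$w=y$. Hence for $a\in E$ the trace of $\tau_a$ is $-2\ip\nu a$ on
both planes. The two traces are opposite, so $\ip\nu a=0$ and
$\chi(\tau_a)=0$.

Any complement of $\bC e$ in $e^\perp$ can serve as $E$ in this
argument, so the last two equations hold for all $a\in e^\perp$. The
second gives $\dim K^{(1)}\le\dim K_\Pi^{(1)}+1$. The first gives
$\nu\in\bC e$. Thus any $\rho\in K^{(2)}$ is a $2$-form of rank at
most one, and so is zero. Altogether
$$
\dim K\le\dim K_\Pi+1,\qquad d(K)\le d(K_\Pi)+2 .
$$
For $n\ge6$, \eqref{plane} gives $N_0-D_0\ge1$ and $N-D\ge3$. For
$n=5$, Lemma \ref{count} gives $d(K_\Pi)\le3$, while $N_0=4$ and
$N=5$.

(ii) Write $V=\La^2\bS$ with $\bS=\bC^4$. Then
$\La^2V=\mathfrak{sl}(\bS)$, and the eigenspaces of $\star$ in
$\La^3V$ are the mutually dual spaces $S^2\bS$ and $S^2\bS^*$. A null
plane corresponds to $s\otimes t\in\bS\otimes\bS^*$ with $t(s)=0$,
and the $3$-vectors in \eqref{K} are then spanned by $s^2$ and $t^2$.
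So \eqref{K} splits into one condition on each eigenspace.

All non-zero combinations of $\om_1$ and $\om_2$ have rank one on
$\bS$. Exchanging $\bS$ and $\bS^*$ if necessary, we may therefore
write $\om_i=s_0\otimes t_i$, with $t_1,t_2$ independent. For
$\si\in S^2\bS$, condition \eqref{K} becomes
$$
t(s_0)^2\bigl(t_1(s)\si(t_2,t)+t_2(s)\si(t_1,t)\bigr)=0
\qquad\mbox{whenever }t(s)=0 .
$$
For generic $t$ the forms $t_1,t_2$ are independent on $\ker t$.
Hence $\si\in S^2\bS_0$, where $\bS_0=\ker t_1\cap\ker t_2$. Let
$e_0$ be a null vector spanning $\La^2\bS_0$. The $3$-dimensional
space $S^2\bS_0$ is annihilated by
$\Hom(\bS/\bS_0,\bS_0)=e_0\we e_0^\perp$. Lemma \ref{count}, with
$e_0$ in place of $e$ and $\Pi=E$, shows that both of its
prolongations vanish.
\end{proof}

It remains to treat the model (c).

\begin{lem}\label{kaehler}
Let $n=2m\ge6$ and $K=K(R_J)$. Then $K=0$ for odd $k$, and
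$K\subset\Om^{k/2-1}\we\La^{1,1}$ for even $k$. If $m\ge4$ and
$k\le m$, then $d(K)\le(m+1)^2$.
\end{lem}

\begin{proof}
Put $z_j=x_j+iy_j$. The spaces $K$, $K^{(1)}$, $K^{(2)}$ are modules
for the centraliser $GL(m,\bC)$ of $J$. The weights of $\La V$ are
those of the monomials $\eta=z_I\we\bar z_{I'}$, with $I,I'$
disjoint. Call $|I|+|I'|$ the {\em length} of the weight. By the
Lefschetz decomposition, each highest weight vector in $\La^lV$ is a
multiple of some $\Om^j\we\eta$.

Take $u=z_1+t\bar z_2$ and $v=z_2-t\bar z_1$, and put
$\Om'=\theta_1+\theta_2$. Then
$$
u\we v=z_1\we z_2+2it\,\Om'+t^2\bar z_1\we\bar z_2,\qquad
R_J(u\we v)=4it(\Om'+2\Om).
$$
Let $\al$ be a $(k-2)$-form in the $z_j,\bar z_j$ with $j\ge3$, of
type $(r,r')$, and put $\la=r-r'$. By \eqref{K}, $K$ is orthogonal to
$R_J(u\we v)\hs(u\we v\we\al)$. Comparing powers of $t$, we find that
$K$ is orthogonal to
$$
(\la+3)\,z_1\we z_2\we\al,\qquad\la\,\Om'\we\al,\qquad
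(\la-3)\,\bar z_1\we\bar z_2\we\al .
$$
After permuting indices, the first expression shows that $K^\perp$
contains all weight spaces with $|I|\ge\max(2,|I'|)$. The third does
the same with $I$ and $I'$ exchanged. So the weights of $K$ have
$|I|,|I'|\le1$. This gives the inclusion for even $k$. For $k=2j+1$
it gives $K\subset\Om^j\we V$. The middle expression, with
$\al=\theta_3\we\cdots\we\theta_{j+1}\we z_m$ or its conjugate, then
excludes both irreducible summands of $\Om^j\we V$.

Now let $m\ge4$ and let $k\le m$ be even. Since
$K^{(1)}\subset V\otimes K$, a highest weight vector of $K^{(1)}$ has
the form $(\mu,\nu)=(s\,\Om^j\we\eta,\,s'\Om^{j-1}\we\eta)$, with
$\eta$ of degree $1$ or $3$. If $j=0$ then $k=2$, $\deg\eta=3$ and
$\nu=0$. This is impossible, as some $\io_a\eta$ is not of type
$(1,1)$. For $j\ge1$ choose an index $l$ not occurring in $\eta$. For
$a=z_l$ and $a=\bar z_l$ we get
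$$
\io_a\mu+a\we\nu=(s'\mp ijs)\,a\we\Om^{j-1}\we\eta ,
$$
and the wedge product is non-zero since $k\le m$. If $\deg\eta=3$,
neither product has a weight of $K$, so $s=s'=0$. If $\deg\eta=1$,
one of them does not, which gives one relation between $s$ and $s'$.
Thus $\dim K^{(1)}\le2m$, and all weights of $K^{(1)}$ have length
one.

It follows that a highest weight vector $\rho$ of $K^{(2)}$ has
length $0$ or $2$. In the second case, for an unused index $l$, the
form $z_l\we\rho$ is non-zero of length $3$, which is impossible. So
$K^{(2)}\subset\bC\,\Om^{k/2}$ and $d(K)\le m^2+2m+1$.
\end{proof}

\begin{prop}\label{algebra}
Let $n\ge5$, $2\le k\le n/2$, and let $C\ne0$ be a real Weyl tensor.
Then
$$
\dim K(C)\le N_0+2B,\qquad d(K(C))\le N+5B .
$$
If $p\le1$, then $\dim K(C)\le N_0$ and $d(K(C))\le N$, unless
$(n,k)=(6,2)$ and $C$ is as in Lemma \ref{tri}{\rm (c)}.
\end{prop}

\begin{proof}
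The first claim follows from $C\dg(e\we f)^2$, Lemma \ref{kernel}(i)
and \eqref{line}. Let $p\le1$ and consider the cases of Lemma
\ref{tri}. In case (a) we use Lemma \ref{kernel}(i) and \eqref{line}
with $c=h=0$.

In case (c) we use Lemma \ref{kaehler}. For $(n,k)=(6,3)$ it gives
$K(C)=0$. For $m\ge4$ we have $N_0\ge\binom{2m-2}2+1\ge m^2$. We also
have $N\ge\binom{2m-1}3\ge(m+1)^2$ if $k+1\le2m-4$. This leaves only
$m=k=4$, where $N=42>25$.

In case (b), Lemma \ref{low}(i) deals with $k=2$. For $k\ge3$ and
$n\ge7$ we use Lemma \ref{kernel}(ii) and \eqref{plane}. Multiplied
by $1+t$, the first factors in \eqref{plane} become
$$
t+2t^2+2t^5+t^6\qquad\mbox{and}\qquad 1+5t+7t^2+7t^5+5t^6+t^7 ,
$$
so both differences are non-negative.

Finally let $(n,k)=(6,3)$, so that $N_0=8$ and $N=10$. Since $\star$
preserves the conformal Killing forms of flat space,
$d(K(C))=d(K(C)^+)+d(K(C)^-)$. If the two summands are equal, then in
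case (b) Lemma \ref{low}(ii) and semicontinuity give $d(K(C))\le6$.
For $p=0$ they are equal, because complex conjugation exchanges the
eigenspaces of $\star$.

For $p=1$ we first degenerate $C$ over $\bR$. There is a real null
$u$ such that $H=C(u,\cdot,u,\cdot)$ is non-zero on $u^\perp$.
Otherwise $F_C=0$, since the real null cone is Zariski dense in the
complex one. With $e$ real and $\psi_t$ as in the proof of Lemma
\ref{tri}, $t^{-2}\psi_tC$ tends to a real Weyl tensor
$C'=\sum\la_j(e\we x_j)^2\ne0$. Here the $x_j$ are an orthonormal
eigenbasis for $H$ on the Euclidean space $\spn(e,u)^\perp$. The
reflection along $x_1$ fixes $C'$ and exchanges the eigenspaces of
$\star$. So the two summands are equal for $C'$. Applying Lemma
\ref{tri} to $C'$, we obtain the bounds for $C'$, and hence for $C$.
\end{proof}

\section{The gap theorem for conformal Killing forms}

We first deal with dimension $4$. The conditions used here appear in
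spinor form in \cite[Section 2]{DuT}. We derive them in a way that
applies in every signature, using \eqref{sys2} as in Tachibana's
observation \cite{Tach} that $\nu$ is a Killing field when $g$ is
Einstein.

\begin{lem}\label{four}
Let $n=4$ and $k=2$, and suppose that $M$ is not conformally flat.
Then \eqref{cke} has at most $9$ independent solutions, and at most
$2$ if $p=1$.
\end{lem}

\begin{proof}
Restrict to a connected open set, oriented so that the self-dual part
$C_+$ of the complexified Weyl tensor is nowhere zero. Normalise
$\star$ so that $\star^2=1$ on $2$-forms. The complex solutions split
as $\cS^+\oplus\cS^-$. Choose a point $o$ which is regular for both
summands, and a metric in the conformal class with $P(o)=0$.

We can write $\io_a\mu=\star(a\we\nu')$ for a vector $\nu'$. For a
vector $w\ne0$, each of the maps $a\mapsto(a\we w)_\pm$ has rank at
least $2$. It follows that $\nu'=\pm\nu$ on $\cS^\pm$, and so
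$\na_a\si=2(a\we\nu)_\pm$.

The annihilator in $\La^2_+\cong\mathfrak{sl}_2$ of the non-zero
binary quartic $C_+$ has dimension at most $1$. So $\dim S_0^+\le1$
by \eqref{ann}. By Proposition \ref{point} and the rank statement,
$S_1^+$ and $S_2^+$ vanish. Thus $\dim\cS^+\le1$. For $p=1$ the
spaces $\cS^\pm$ are complex conjugate, and we are done.

In general $\dim S_0^-\le3$ and $\dim S_1^-\le4$. Let $\si\in\cS^-$
vanish at $o$ together with $\mu$ and $\nu$. For a unit vector $a$ we
have $\na_a\na_a\si=\rho-2a\we\io_a\rho$ at $o$. This is a reflection
of $\rho$, so $\rho(o)$ is self-dual. By \eqref{sys2}, the Lie
derivative $\mathcal L_\nu g$ is bilinear in $P$ and $\si$, so its
$2$-jet at $o$ is zero. Now $\mathcal L_\nu R$ is obtained from
$\mathcal L_\nu g$ by the linearised curvature operator, which has
order two. So $\mathcal L_\nu R$ vanishes at $o$. Since $\nu=0$ and
$\na_a\nu=-\io_a\rho$ there, this says that $\rho\hs R=0$. Hence
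$\rho(o)$ annihilates $C_+$, so $\dim S_2^-\le1$ and
$\dim\cS^-\le8$.
\end{proof}

Next we give the examples. The forms in (i) and (iii) are those of
Moroianu and Semmelmann \cite{MSP,MSK}. The metric in (ii) is the
submaximally symmetric model of \cite{KT}.

\begin{lem}\label{ex}
None of the following manifolds is conformally flat. Each has at
least the stated number of independent solutions.

{\rm (i)} The product of $S^2$ with a flat $\bR^{n-2}$ of any
signature has $N$ conformal Killing $k$-forms, and
$N_0+\binom{n-2}{k+1}$ Killing $k$-forms.

{\rm (ii)} The space $\bR^n$ with the metric
$$
2\,dx_1dy_1+2\,dx_2dy_2+x_2^2\,dx_1^2+\sum_{j=1}^{n-4}\pm dz_j^2
$$
has $N+5B$ conformal Killing $k$-forms, and $N_0+2B+\binom{n-2}{k+1}$
Killing $k$-forms.

{\rm (iii)} For $m\ge2$, the space $\CP^m$ has $(m+1)^2$ conformal
Killing $2$-forms. The same holds on simply connected open subsets of
its pseudo-K\"ahler analogues.
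\end{lem}

\begin{proof}
In each case $F_R$ is a non-zero multiple of $\ip\om\cdot^2$ for a
real $2$-form $\om\ne0$, so $C\ne0$.

(i) Let $\om$ be the area form of $S^2$, let $r$ be the position
vector of the flat factor, and let $\be$ denote a constant form on
that factor. The forms $\be$ and $\om\we\be$ give $N_0$ parallel
$k$-forms. Further,
$$
\na_a(\io_r\be)=\io_a\be,\qquad
\na_a(r\we\om\we\be)=a\we\om\we\be .
$$
This gives $\binom{n-2}{k+1}$ more Killing forms, and then
$\binom{n-2}{k-3}$ more conformal Killing forms. The total is $N$.

(ii) This pp-wave is Ricci-flat, the $n-2$ forms $dx_1,dx_2,dz_j$ are
parallel, and $R$ is a constant multiple of $(dx_1\we dx_2)^2$. So
the holonomy algebra is spanned by $dx_1\we dx_2$. On the forms in
the first four coordinates, this element has kernels of dimension
$1,2,4,2,1$ in degrees $0,\dots,4$. Since
$$
1+2t+4t^2+2t^3+t^4=(1+t^2)(1+t)^2+2t^2,
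$$
there are $N_0+2B$ parallel $k$-forms. The formula $\io_r\be$ of (i),
written in the coordinates $x_1,x_2,z_j$, gives $\binom{n-2}{k+1}$
further Killing forms.

For the conformal count we use the standard tractor bundle $\cT$, in
the conventions of \cite[Section 2.1]{GS}. The tractors $(1,0,0)$,
$(x_1,dx_1,0)$ and $(x_2,dx_2,0)$ are parallel and span a totally
null subbundle $U$. The Cotton tensor vanishes, so the tractor
curvature takes values in the span of
$(0,dx_1,0)\we(0,dx_2,0)\in\La^2U$. By the Ambrose--Singer theorem,
the normal tractor holonomy algebra lies in $\La^2U$. So each element
of $\La^{k+1}\cT_o$ annihilated by $\La^2U$ extends to a parallel
section, and hence gives a solution.

Write $\cT_o=U\oplus U'\oplus E_1$, with $U'$ dual to $U$ and
$U^\perp=U\oplus E_1$. The spaces $\La^{k+1}U^\perp$ and
$\La^3U\we\La^{k-2}\cT_o$ are annihilated by $\La^2U$. They have
dimensions $\binom{n-1}{k+1}$ and $\binom{n-1}{k-2}$, and they meet
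in $\La^3U\otimes\La^{k-2}E_1$, which has dimension $B$. The action
also defines a map $\La^2U\otimes U'\to\Hom(\La^2U,\La^3U)$, whose
kernel has dimension at least $9-3=6$. The product of this kernel
with $\La^{k-2}E_1$ gives $6B$ more invariants. The total is
$N-B+6B$.

(iii) The curvature is given by \eqref{RJ}, and there are $m^2+2m$
independent holomorphic Killing fields $X$. For each choose a
function $\phi$ with $d\phi=JX$, and define a $2$-form $\psi$ by
$\psi\hs a=\na_aX$. Then $\na_a\psi=R_J(a\we X)$, and so
$$
\na_a(\psi+3\phi\,\Om)=\io_a(JX\we\Om)+a\we X .
$$
Together with $\Om$ this gives $(m+1)^2$ independent solutions.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $2\le k\le n-2$, and let $M$ be a connected conformal manifold of
signature $(p,q)$, $p\le q$, which is not conformally flat. The space
of conformal Killing $k$-forms on $M$, or equivalently of
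${}^k\na$-parallel sections of $\La^{k+1}\cT$, has dimension at most
\begin{alignat*}{2}
&\binom{n-1}{k+1}+\binom{n-1}{k-2} &\qquad&\mbox{if }p\le1,\\
&\binom{n-1}{k+1}+\binom{n-1}{k-2}+5\binom{n-4}{k-2}
  &\qquad&\mbox{if }p\ge2,
\end{alignat*}
with the following exceptions. For $n=4$ and $p\in\{0,2\}$ the bound
is $9$. For $n=6$, $p=0$ and $k\in\{2,4\}$ it is $16$. For every $p$,
$q$ and $k$ the bound is attained.
\end{thm}

\begin{proof}
For $n=4$ the bound is Lemma \ref{four}. For $n\ge5$ restrict to a
connected oriented open set on which $C$ is nowhere zero. Using
$\star$ we may assume that $k\le n/2$. Now apply Propositions
\ref{point} and \ref{algebra}, noting that $N+5B=16$ for
$(n,k)=(6,2)$.

The two general bounds are attained by Lemma \ref{ex}(i) and (ii).
The exceptional ones are attained by Lemma \ref{ex}(iii) with $m=2$
and $m=3$, using $\star$ for $k=4$.
\end{proof}

\begin{cor}
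Let $M$ be a compact simply connected Riemannian manifold. If the
number of independent conformal Killing $k$-forms exceeds the entry
for $p=0$ in \eqref{table}, then $M$ is conformally diffeomorphic to
the round sphere. This threshold cannot be lowered.
\end{cor}

\begin{proof}
By the Theorem $M$ is conformally flat, and a compact simply
connected conformally flat manifold is conformal to the sphere
\cite{Kui}. The exceptional thresholds are attained by $\CP^2$ and
$\CP^3$. The value $N$ is attained by $S^2\times S^{n-2}$. Indeed,
let $\be$ denote a constant form on $\bR^{n-1}$. The restrictions to
$S^{n-2}$ of the forms $\io_r\be$ give $\binom{n-1}{k+1}$ Killing
$k$-forms on the product. The forms $\om\we\be|_{S^{n-2}}$ give
$\binom{n-1}{k-2}$ further solutions, with $\mu=0$.
\end{proof}

\noindent{\bf Remarks:} 1.\ The $N+5B$ solutions in Lemma
\ref{ex}(ii) come from the normal tractor connection. So for $p\ge2$
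and $n\ge5$ the bound is also sharp for normal conformal Killing
forms.

2.\ We do not classify the extremal structures. They need not be
homogeneous, since in Lemma \ref{ex}(i) the factor $S^2$ may be
replaced by any oriented surface that is not flat.

\section{Applications: Killing forms}

A simply connected space of constant curvature has $\binom{n+1}{k+1}$
independent Killing $k$-forms. To find the next largest value we must
also take the Schouten tensor into account. By \eqref{ricci}, a
Killing form takes its values in
$$
L(R)=\{\si\in\La^kV\mid\io_v\io_u(R(u\we v)\hs\si)=0
\mbox{ for all }u,v\in V\}\subset K(R).
$$
This space is unchanged when a multiple of the identity is added to
$R$. For a space $\cS$ of Killing forms we have $\nu=0$, and $S_2=0$
by \eqref{sys}. So at a regular point Proposition \ref{point} gives
$$
\dim\cS\le\ell(R):=\dim L(R)+
\dim\{\mu\mid\io_a\mu\in L(R)\mbox{ for all }a\}.
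$$
As before, $\ell$ is upper semicontinuous and invariant under
$\bC^*\times SO(V)$.

\begin{lem}\label{schouten}
If $P\ne0$ is trace-free, then $\ell(R_P)\le\binom n{k+1}$.
\end{lem}

\begin{proof}
There is a null vector $e'$ with $P(e',e')\ne0$. So $P$ degenerates
to $e\otimes e$, and we may assume that $P=e\otimes e$. Then
$R_P(e'\we x)=e\we x$ for $x\in E$. Write $\si\in L(R_P)$ as in
\eqref{split}. By \eqref{act}, the condition for $u=e'$ and $v=x$ is
$\io_x(x\we\de)=0$. So $x\we\de=0$ for all $x\in E$, and $\de=0$.

Since $e\we x$ annihilates $P$, the form $(e\we x)\hs\si$ also lies
in $L(R_P)$. Its last component is $-\io_x\ga$, so $\ga=0$. Thus
$\io_e\si=0$, and $\ell(R_P)\le\binom{n-1}k+\binom{n-1}{k+1}$.
\end{proof}

\begin{thm}\label{killing}
Let $2\le k\le n-2$. Put $\epsilon=0$ if $p\le1$ and $\epsilon=1$ if
$p\ge2$. On a connected manifold of signature $(p,q)$ whose sectional
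curvature is not constant, the space of Killing $k$-forms has
dimension at most
$$
\max\left\{\binom n{k+1},\
\binom{n-1}{k+1}+\binom{n-2}{k-2}+2\epsilon\binom{n-4}{k-2}\right\}.
$$
For every $p$, $q$ and $k$ this bound is attained.
\end{thm}

\begin{proof}
The second number equals $N_0+2\epsilon B+\binom{n-2}{k+1}$, and
Lemma \ref{ex} provides that many Killing forms. For the first, take
the product of a line with a pseudo-sphere in $\bR^n$. It carries the
Killing forms $\io_r\be$, with $\be\in\La^{k+1}\bR^n$. So it remains
to prove the upper bound.

If $C$ vanishes identically, then by Schur's lemma the trace-free
part $P_0$ of $P$ is non-zero on an open set, and Lemma
\ref{schouten} applies. Otherwise choose a regular point at which
$C\ne0$.

Let $n=4$, and say $C_+\ne0$. As in Lemma \ref{four}, the self-dual
parts of the elements of $S_0$ lie in a line. So $\dim S_0\le4$. The
rank statement in that proof gives $S_1=0$. Hence
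$\dim\cS\le4=\binom43$.

Let $n\ge5$. The dimension of $\{\mu\mid(\mu,0)\in K(C)^{(1)}\}$ is
upper semicontinuous in $C$. Degenerating $C$ to $(e\we f)^2$ and
using Lemma \ref{kernel}(i) and \eqref{w}, we obtain
$\dim S_1\le\binom{n-2}{k+1}$. Proposition \ref{algebra}, applied to
$\star\si$ if $k>n/2$, gives $\dim S_0\le N_0+2\epsilon B$. This
proves the bound unless $n=6$, $k\in\{2,4\}$ and $C$ is as in Lemma
\ref{tri}(c).

In that case, if $k=2$, Theorem \ref{main} gives
$\dim\cS\le16<\binom63$. So let $k=4$. Then $S_1=0$. Modulo the
identity we have $R=\la R_J+R_{P_0}$ with $\la\ne0$.

Suppose that $P_0\ne0$. The group $GL(3,\bC)$ fixes $R_J$, fixes no
non-zero trace-free symmetric tensor, and is generated by its tori.
So for some homomorphism $\ph:\bC^*\to GL(3,\bC)$ the highest weight
$j$ occurring in $P_0$ is positive. Then $t^{-j}\ph_tR\to R_{P'}$
with $P'\ne0$ trace-free, and Lemma \ref{schouten} applies.

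Suppose finally that $P_0=0$. By Lemma \ref{kaehler}, $L(R)$ is a
$GL(3,\bC)$-submodule of $\bC\,\Om^2\oplus(\Om\we\La^{1,1}_0)$. The
second summand is irreducible and contains
$\si=\theta_3\we(x_1\we x_2+y_1\we y_2)$. We have
$$
\io_{x_3}\io_{x_1}\bigl(R_J(x_1\we x_3)\hs\si\bigr)
=\pm\,y_1\we x_2\ne0 .
$$
So $L(R)\subset\bC\,\Om^2$, and $\dim\cS\le1$.
\end{proof}

\end{document}
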